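\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\half}{\tfrac{1}{2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Truncating Chacon-Walsh: A Short Proof of the Characterisation of
Minimal Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cox's characterisation of minimal Skorokhod
embeddings in Brownian motion, for arbitrary integrable starting and
target distributions. The proof rests on a single recursion: a sequence
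of exits from intervals, each cut off at a given embedding $T$, converges
to an embedding $S \le T$ of the same law with the least possible expected
local time.

The argument works in any filtration and needs no randomisation. The
theorems of Monroe and of Cox and Hobson, on which the original proof
depends, are not used, and follow as special cases.
\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion on $\R$ with $B_0 \sim \mu_0$. An
\emph{embedding} of a distribution $\mu$ is an almost surely finite
stopping time $T$ with $B_T \sim \mu$. The problem of finding one goes back
to \citet{Skorokhod}, and its many solutions are surveyed in \citet{Obloj}.
By recurrence an embedding can always be delayed without changing the
stopped law, and \citet{Monroe} singled out those which contain no such
delay.

\begin{definition}
An embedding $T$ of $\mu$ is \emph{minimal} if every embedding $S$ of $\mu$
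with $S \le T$ is almost surely equal to $T$.
\end{definition}

When the starting point is fixed, minimality is an integrability property.
Write $y^- = \max(-y,0)$.

\begin{theorem}[\citealp{Monroe,CoxHobson}] \label{thm:point}
Let $B_0=0$, and let $T$ embed an integrable law with mean $m$. If $m=0$,
then $T$ is minimal exactly when $(B_{t\wedge T})_{t \ge 0}$ is uniformly
integrable. If $m<0$, then $T$ is minimal exactly when
$(B_{t\wedge T}^-)_{t \ge 0}$ is uniformly integrable.
\end{theorem}

For a general starting law the means no longer tell the whole story. Take
$B_0=\pm1$ with equal probabilities and $\mu=\delta_0$. The hitting time of
zero is then minimal, although neither the positive nor the negative part
of the stopped process is uniformly integrable. \citet{Cox}, to whom this
example is due, found the general answer. One lowers the potential of $\mu$
until it just lies below that of $\mu_0$. A minimal embedding cannot run
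past a point of contact, and the stopped process is a supermartingale to
the right of such a point and a submartingale to its left. The full
statement is Theorem~\ref{thm:main} below.

The difficult part is necessity, since one must shorten an arbitrary
embedding which violates these conditions. Cox conditions on the first
point of a grid that the process visits, and applies
Theorem~\ref{thm:point} to the pieces. He then exchanges mass along a chain
of conditional target laws, using independent randomisation and Monroe's
existence theorem for minimal times, and finally refines the grid. We know
of no other proof for general starting laws. For a fixed starting point,
\citet{CoxKlimmek} showed that the minimal embeddings are those which
minimise the expected local time, a property first considered by
\citet{BertoinLeJan}. They deduce this from the results of
\citet{CoxHobson}.

We shall prove the local time criterion first, directly and for every
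integrable $\mu_0$. The necessity argument then reduces to
Proposition~\ref{prop:shorten}, and the remaining conditions are read off
from Tanaka's formula. Apart from textbook facts about Brownian motion and
martingales, the proof is self-contained.

Several ingredients are borrowed. Embedding by successive exits from
intervals, under the control of a potential, is the method of
\citet{ChaconWalsh}; see \citet{BaxterChacon} and \citet{Falkner} for
potential-theoretic embeddings in higher dimensions. The gap between the
potentials already appears as an expected local time in
\citet[Lemma~2.6]{Cox}. Our choice of intervals resembles the walk on
spheres of \citet{Muller}, and we identify the limiting law by the
classical energy identity for the kernel $|x-y|$. What we add is the
observation that the balayage may be cut off at \emph{any} given embedding
of $\mu$, and will still embed $\mu$.

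\section{Potentials and Local Time} \label{sec:potential}

Throughout, $(\Fc_t)$ is any filtration satisfying the usual conditions
with respect to which $B$ is a Brownian motion, and all stopping times
refer to it. The laws $\mu_0$ and $\mu$ are integrable. We write
$H_x=\inf\{t\ge0: B_t=x\}$.

An integrable law $\nu$, with distribution function $F_\nu$ and mean
$m_\nu$, has the potential
\[
u_\nu(x) = -\int |x-y|\,\nu(dy).
\]
This function is Lipschitz, with $u_\nu'=1-2F_\nu$ almost everywhere, and
$u_\nu(x)+|x|\to\pm m_\nu$ as $x\to\pm\infty$. So a difference of two
potentials is bounded, has Lipschitz constant at most $2$, and extends
continuously to $[-\infty,\infty]$. Define
\begin{equation} \label{eqn:g}
\begin{gathered}
C=\sup_{x}\{u_\mu(x)-u_{\mu_0}(x)\}, \qquad g=u_{\mu_0}-u_\mu+C,\\
\scA=\{x\in[-\infty,\infty]: g(x)=0\}.
\end{gathered}
\end{equation}
Then $g\ge0$, and by compactness $\scA$ is closed and non-empty. Let
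$a_-=\min\scA$, $a_+=\max\scA$ and $H_\scA=\inf\{t\ge0:B_t\in\scA\}$, where
$\inf\emptyset=\infty$.

Let $L_t^x$ be the jointly continuous local time of $B$. For an almost
surely finite stopping time $S$ we put
\[
\ell_S(x)=\E(L^x_S)\in[0,\infty].
\]

\begin{remark} \label{rem:facts}
We use the following standard properties of local time; see
\citet[Chapter~VI]{RevuzYor}.
\begin{enumerate}
\item By Tanaka's formula, $|B_t-x|-L^x_t$ and $2(B_t-x)^--L_t^x$ are
martingales.
\item The occupation formula gives $\int L_t^x\,dx=t$.
\item For each $x$, almost surely, $L_t^x>0$ if and only if $t>H_x$. Hence
$\ell_S(x)=0$ if and only if $S\le H_x$ a.s.
\item For a Brownian motion started at $y$ and stopped when it first lies
at distance $r\ge0$ from $y$, the expected local time at $x$ is, by (i),
\[
\half|y+r-x|+\half|y-r-x|-|y-x|=(r-|x-y|)^+.
\]
\end{enumerate}
\end{remark}

The law of $B_S$ determines $\ell_S$ up to a constant.

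\begin{lemma} \label{lem:constant}
Let $S$ be an embedding of a law $\nu$. If $\ell_S(0)<\infty$, then $\nu$
is integrable. If $\nu$ is integrable, there is a constant
$C_S\in(-\infty,\infty]$ such that
\begin{equation} \label{eqn:ell}
\ell_S=u_{\mu_0}-u_\nu+C_S.
\end{equation}
In particular, if $\nu=\mu$ then $\ell_S=g+\kappa$ for a constant
$\kappa\in[0,\infty]$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:facts}(i),
\[
\E(L^x_{t\wedge S})=u_{\mu_0}(x)
+\E\bigl(|B_{t\wedge S}-x|-|B_{t\wedge S}|\bigr)+\E|B_{t\wedge S}|.
\]
Taking $x=0$ shows that $\E|B_{t\wedge S}|$ increases with $t$, and Fatou's
lemma gives the first claim. Now let $\nu$ be integrable and let
$t\to\infty$. The left side increases to $\ell_S(x)$. The middle term on
the right tends to $u_\nu(0)-u_\nu(x)$ by bounded convergence, and the last
term does not involve $x$. This proves \eqref{eqn:ell}. Finally,
$\kappa\ge0$ because $\ell_S\ge0$ and $\inf g=0$.
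\end{proof}

\section{The Truncated Balayage Construction} \label{sec:balayage}

Every embedding of $\mu$ thus has expected local time at least $g$. We now
show that this bound is attained before any given embedding. Think of $g$
as an allowance of local time. At each step the process moves a distance
equal to half of the unspent allowance at its current position, unless the
given embedding stops it first.

\begin{prop} \label{prop:shorten}
For every embedding $T$ of $\mu$ there is an embedding $S\le T$ of $\mu$
with $\ell_S=g$.
\end{prop}

\begin{proof}
Call a stopping time $R\le T$ \emph{admissible} if $\ell_R\le g$. By
Lemma~\ref{lem:constant}, the law $\nu$ of $B_R$ is then integrable, and
\begin{equation} \label{eqn:h}
g-\ell_R=u_\nu-u_\mu+\text{constant}.
\end{equation}
So $g-\ell_R$ is non-negative and bounded, with Lipschitz constant at most
$2$.

Start from the admissible time $S_0=0$. Given an admissible $S_n$, set
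$h_n=g-\ell_{S_n}$ and
\begin{equation} \label{eqn:recursion}
S_{n+1}=T\wedge\inf\bigl\{t\ge S_n: |B_t-B_{S_n}|\ge\half h_n(B_{S_n})\bigr\}.
\end{equation}
Cutting off at $T$ can only reduce the local time. So the strong Markov
property, Remark~\ref{rem:facts}(iv) and the Lipschitz bound on $h_n$ give
\[
\ell_{S_{n+1}}(x)-\ell_{S_n}(x)
\le\E\Bigl[\bigl(\half h_n(B_{S_n})-|x-B_{S_n}|\bigr)^+\Bigr]
\le\half h_n(x).
\]
Hence $S_{n+1}$ is admissible.

The times $S_n$ increase to a stopping time $S\le T$, which is admissible
by monotone convergence. Let $\nu$ be the law of $B_S$, and let
$h=g-\ell_S$, so that $0\le h\le h_n$. On $\{S<T\}$ no step is cut off, and
therefore
\[
h(B_{S_n})\le h_n(B_{S_n})=2|B_{S_{n+1}}-B_{S_n}|\to0.
\]
By continuity, $h(B_S)=0$ on $\{S<T\}$. On the complementary event
$B_S=B_T$. In either case
\[
h(B_S)\le h(B_T).
\]
By \eqref{eqn:h}, $h'=2(F_\mu-F_\nu)$ almost everywhere. We take
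expectations and integrate by parts, the boundary terms vanishing because
$h$ is bounded:
\[
0\le\int h\,d(\mu-\nu)=-\int h'\,(F_\mu-F_\nu)\,dx
=-2\int(F_\mu-F_\nu)^2\,dx.
\]
Thus $\nu=\mu$. Lemma~\ref{lem:constant} now gives $\ell_S\ge g$, and
admissibility gives $\ell_S\le g$.
\end{proof}

\section{Minimality and Local Time} \label{sec:minimal}

We can now prove the characterisation. The equivalence of (i)--(v) below is
Theorem~4.7 of \citet{Cox}. Condition (vi) extends the criterion of
\citet{CoxKlimmek} to general starting laws, and is the link between the
others.

\begin{theorem} \label{thm:main}
Let $\mu_0$ and $\mu$ be integrable, let $B_0\sim\mu_0$, and let $T$ be an
embedding of $\mu$. With the notation of Section~\ref{sec:potential}, the
following statements are equivalent.
\begin{enumerate}
\item $T$ is minimal.
\item $T\le H_\scA$, and whenever $R\le S\le T$ are stopping times, $B_S$
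is integrable and
\begin{align*}
\E(B_S|\Fc_R)&\le B_R \quad\text{on } \{B_0\ge a_-\},\\
\E(B_S|\Fc_R)&\ge B_R \quad\text{on } \{B_0\le a_+\}.
\end{align*}
\item $T\le H_\scA$, and whenever $S\le T$ is a stopping time,
\begin{align*}
\E(B_T|\Fc_S)&\le B_S \quad\text{on } \{B_0\ge a_-\},\\
\E(B_T|\Fc_S)&\ge B_S \quad\text{on } \{B_0\le a_+\}.
\end{align*}
\item $T\le H_\scA$, and for every $\gamma>0$,
\begin{align*}
\E(B_T;T>H_{-\gamma},B_0\ge a_-)&\le-\gamma\,\Pr(T>H_{-\gamma},B_0\ge a_-),\\
\E(B_T;T>H_{\gamma},B_0\le a_+)&\ge\gamma\,\Pr(T>H_{\gamma},B_0\le a_+).
\end{align*}
\item $T\le H_\scA$, and
\[
\lim_{\gamma\to\infty}\gamma\,\Pr(T>H_{-\gamma},B_0\ge a_-)
=\lim_{\gamma\to\infty}\gamma\,\Pr(T>H_{\gamma},B_0\le a_+)=0.
\]
\item $\ell_T=g$. Equivalently, by Lemma~\ref{lem:constant},
$\inf_x\E(L_T^x)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $B$ by $-B$ interchanges the two halves of each of (ii)--(v), and
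we use this symmetry freely.

\medskip\noindent
(i) $\Rightarrow$ (vi). The time $S$ of Proposition~\ref{prop:shorten}
equals $T$ a.s., so $\ell_T=g$.

\medskip\noindent
(vi) $\Rightarrow$ (i). If $S\le T$ embeds $\mu$, then
$g\le\ell_S\le\ell_T=g<\infty$. By the occupation formula,
$\E(T-S)=\int\E(L^x_T-L^x_S)\,dx=0$.

\medskip\noindent
(vi) $\Rightarrow$ (ii). By Remark~\ref{rem:facts}(iii), $T\le H_a$ a.s.\
for each $a\in\scA\cap\R$. If this set is empty, then $H_\scA=\infty$.
Otherwise, let $D$ be a countable dense subset of it. In every time
interval $[H_\scA,H_\scA+\varepsilon]$ the path covers a neighbourhood of
$B_{H_\scA}\in\scA$, by the strong Markov property, and so it visits $D$.
Hence $H_\scA=\inf_{a\in D}H_a\ge T$ a.s.

Consider the martingale $M_t=B_{t\wedge T}\mathbf{1}_{\{B_0\ge a_-\}}$,
which converges a.s.\ to the integrable variable
$M_\infty=B_T\mathbf{1}_{\{B_0\ge a_-\}}$. We claim that $(M_t^-)$ is
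uniformly integrable. If $a_-=\infty$, then $M=0$. If $a_-$ is finite, then
$T\le H_{a_-}$, so $M^-\le|a_-|$. If $a_-=-\infty$, we use
Remark~\ref{rem:facts}(i) in the form
\begin{equation} \label{eqn:UI}
\sup_t\E\bigl[(B_{t\wedge T}-x)^-\bigr]=\E\bigl[(B_0-x)^-\bigr]+\half\ell_T(x).
\end{equation}
Since $\ell_T=g$ and $g(-\infty)=0$, this tends to zero as $x\to-\infty$,
which proves the claim.

Fatou's lemma therefore applies, and gives $\E(M_\infty|\Fc_t)\le M_t$.
Thus $M$ is a supermartingale on $[0,\infty]$. The optional stopping
theorem for such processes \citep[Theorem~VI.10]{DellacherieMeyer} states
that, for any stopping times $R\le S$, the variable $M_S$ is integrable and
$\E(M_S|\Fc_R)\le M_R$. This is the first inequality in (ii), and the
second follows by symmetry. The events $\{B_0\ge a_-\}$ and
$\{B_0\le a_+\}$ cover the sample space, so $B_S$ is integrable for
$S\le T$.

\medskip\noindent
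(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v). These steps
are as in \citet{Cox}. The first is a specialisation. For the second, take
$S=T\wedge H_{-\gamma}$ and integrate over the event
$\{T>H_{-\gamma},B_0\ge a_-\}\in\Fc_S$. For the third, (iv) gives
\[
\gamma\,\Pr(T>H_{-\gamma},B_0\ge a_-)\le\E(|B_T|;T>H_{-\gamma}),
\]
which tends to zero by dominated convergence.

\medskip\noindent
(v) $\Rightarrow$ (vi). We show that $\inf\ell_T=0$. If $\scA$ contains a
real point $a$, then $T\le H_a$, so $\ell_T(a)=0$. Otherwise we may assume
by symmetry that $a_-=-\infty$, and then (v) gives
$\gamma\,\Pr(T>H_{-\gamma})\to0$.

Fix $x<0$, and for $\gamma>0$ let $\tau=\inf\{t\ge0:B_t\le-\gamma\}$. Up to
time $\tau$ we have $(B_t-x)^-\le\gamma+|B_0|$. By
Remark~\ref{rem:facts}(i) and dominated convergence,
\begin{align*}
\half\ell_{T\wedge\tau}(x)&\le\E\bigl[(B_{T\wedge\tau}-x)^-\bigr]\\
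&\le\E\bigl[(B_T-x)^-\bigr]+\gamma\,\Pr(T>H_{-\gamma})+\E(|B_0|;B_0<-\gamma).
\end{align*}
The three terms account for the cases $T\le\tau$, $T>\tau=H_{-\gamma}$, and
$B_0<-\gamma$ (when $\tau=0$). As $\gamma\to\infty$ we have
$\tau\uparrow\infty$, and we obtain $\ell_T(x)\le2\E[(B_T-x)^-]$. The right
side tends to zero as $x\to-\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:point} is a special case. If $\mu_0=\delta_0$ and
$m=m_\mu\le0$, Jensen's inequality gives
$u_\mu(x)-u_{\mu_0}(x)\le|x|-|x-m|\le|m|$, with equality in the limit
$x\to-\infty$. So $-\infty\in\scA$, and (vi) holds if and only if
$\ell_T(x)\to0$ as $x\to-\infty$. By \eqref{eqn:UI}, this is uniform
integrability of $(B^-_{t\wedge T})$. When $m=0$, the same argument applies
to the positive part.

Moreover, the time $S$ of Proposition~\ref{prop:shorten} is minimal. For
integrable laws, the recursion \eqref{eqn:recursion} therefore makes
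explicit the result of \citet[Proposition~2]{Monroe} that a minimal
embedding lies below every embedding.
\end{remark}

\section{Limits of Minimal Embeddings}

To treat embeddings of Az\'ema-Yor and Vallois type,
\citet[Proposition~5.1]{Cox} shows that minimality survives a passage to
the limit. Condition (vi) reduces this result to Fatou's lemma.

\begin{prop}
Let $T_n$ be minimal embeddings of laws $\mu_n$, and suppose that $T_n$
converges in probability to a finite stopping time $T$. If $\mu_n\to\mu$
weakly and $\int|x|\,\mu_n(dx)\to\int|x|\,\mu(dx)<\infty$, then $T$ is a
minimal embedding of $\mu$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that each $\mu_n$ is integrable and
that $T_n\to T$ a.s. Then $B_{T_n}\to B_T$ a.s., so $T$ embeds $\mu$. By
Scheff\'e's lemma,
\[
\sup_x|u_{\mu_n}(x)-u_\mu(x)|\le\E|B_{T_n}-B_T|\to0.
\]
Hence the functions $g_n$, defined by \eqref{eqn:g} with $\mu_n$ in place
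of $\mu$, converge uniformly to $g$. Fatou's lemma and
Theorem~\ref{thm:main} give
$\ell_T\le\liminf_n\ell_{T_n}=\lim_n g_n=g$. So $\inf\ell_T=0$, and $T$ is
minimal.
\end{proof}

\end{document}
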